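# Steady Prices: Informing Consumers When Firms May Randomize

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong and Zhou (2022) find the product information that is best for a consumer facing two firms, among signals that induce pure-strategy pricing. They leave open whether a signal that induces random prices could serve her better. I show that it cannot. If the difference in product values has a symmetric, unimodal prior, then across all signals and all equilibria, mixed and asymmetric ones included, consumer surplus is maximized only at a common deterministic price. At every profit level that pure strategies can support, they also deliver the highest attainable consumer surplus. The proof turns a hedging argument from robust selling into a bound on equilibrium payoffs. Two examples mark the limits of the result: random prices can benefit the firms, and without unimodality they can benefit the consumer.

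## 1 Introduction

Platforms and regulators influence how well consumers can tell competing products apart. Precise information helps a consumer choose, but it also makes her less willing to switch and so softens competition. Information also determines whether prices are stable. If it leaves some consumers indifferent and others loyal, each firm is torn between undercutting its rival and exploiting its loyal customers, and equilibrium prices are random.

This paper asks two questions. Would a designer who serves consumers ever want to provoke such randomness? And would she want to treat identical firms differently?

I work in the model of Armstrong and Zhou (2022). A buyer privately observes a signal about two products, and two firms that know the signal's distribution set prices simultaneously. Armstrong and Zhou solve the design problem among signals that induce pure-strategy equilibria. This restriction excludes many simple signals. Nor is it obviously harmless: the buyer's payoff is convex in prices, so she values dispersion.

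Both answers are negative whenever the difference in values has a symmetric, unimodal density. This class contains all the symmetric log-concave priors of Armstrong and Zhou. I derive a bound on consumer surplus that depends on an equilibrium only through industry profit. A symmetric pure-strategy equilibrium attains the bound at its peak, and no equilibrium with random or unequal prices does.

The difficulty is that a firm's demand combines an arbitrary signal with an unknown distribution of rival prices. Zhang (2025) studies a seller with a similar problem, who does not know the distribution of her buyer's outside option. That seller randomizes so that her payoff is affine in a capped outside option, after which only its mean matters. I give each duopolist a hedge of this kind as a possible deviation. Because the deviation cannot be profitable, it bounds the buyer's surplus without any need to compute the equilibrium.

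The conclusion depends on both the objective and the prior. For some unimodal priors, random prices give the firms more than any pure-strategy equilibrium under any signal. For some bimodal priors, they do the same for the buyer.

After a review of earlier work, Section 2 sets out the model, Section 3 gives the results, and Section 4 concludes.

### 1.1 Related Literature

The closest paper is Armstrong and Zhou (2022), which carries the monopoly problem of Roesler and Szentes (2017) to duopoly. They characterize the signals that support a given deterministic price and derive the optimal signals for log-concave priors. They also consider asymmetric signals with pure strategies. For mixed strategies, they obtain an upper bound under symmetry restrictions, which shows that any gain to consumers is small but does not determine whether there is one. The supporting conditions (2) and the closed form in Theorem 2 are theirs, and my pure-strategy constructions adapt theirs. The exact bound over all equilibria, its equality case, and the two counterexamples are the contributions of this paper.

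Related design problems arise in search markets. Dogan and Hu (2022) study consumer-optimal signals under sequential search, and the preprint *Buyer-Optimal Search and Oligopoly Pricing* (2026) designs the search process. Bergemann, Brooks, and Morris (2021) bound random prices for a homogeneous good as the firms' information varies. Mixed equilibria for particular distributions of tastes or signals appear in Shilony (1977), Varian (1980), and Moscarini and Ottaviani (2001). My first counterexample is an equilibrium of Shilony's type.

The method follows the hedging argument in Zhang (2025), where the hedge is a uniform distribution of posteriors. Here it is a log-uniform price, a device from robust pricing (Bergemann and Schlag, 2008; Carrasco et al., 2018; Du, 2018). Using random deviations to bound all equilibria at once is familiar from auction theory (Syrgkanis and Tardos, 2013).

## 2 The Model

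Two firms produce at zero cost. Buyer is risk neutral, wants one unit, and values the products at $v_1$ and $v_2$, each with finite mean $\mu$. The difference $v_1-v_2$ has CDF $F$. Unless stated otherwise, $F$ is **symmetric and unimodal**: it has an even density that is nonincreasing on $(0,\infty)$. Let $\bar x\le\infty$ be the top of its support, and define
$$
C(t):=\mathbb E(v_1-v_2-t)^+=\int_t^\infty(1-F(u))\,du,\qquad \delta:=C(0).
$$
Either Buyer has no outside option, or she has one worth zero and $v_1,v_2\ge 2\bar x$ almost surely.

A **signal** is any random variable jointly distributed with $(v_1,v_2)$. Let $w_i$ be the posterior mean of $v_i$, and let $x:=w_1-w_2$. A distribution of $x$ is induced by some signal if and only if it has mean zero and $\mathbb E(x-t)^+\le C(t)$ for all $t$ (Strassen, 1965). I call such a distribution **feasible**. For a symmetric distribution, it suffices to check $t\ge0$.

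Play proceeds in three stages.

1. The joint distribution of the signal and the values is announced.
2. The firms choose prices $p_1,p_2\ge0$, possibly at random, independently of each other and of the signal and values.
3. Buyer sees the signal and the prices and takes her best option. Ties are broken by an arbitrary measurable rule.

In an **equilibrium**, each firm's price almost surely maximizes its expected profit against its rival's price distribution. Let $\pi_i$ be firm $i$'s profit and $\Pi:=\pi_1+\pi_2$. Let $V$ be Buyer's expected payoff minus $\mu$; I call it her **surplus**. Since $\mathbb E\max\{v_1,v_2\}=\mu+\delta$,
$$
V+\Pi\le\delta. \tag{1}
$$

Suppose $x$ is symmetric, with tail $H(u):=\Pr(x>u)$ and $H(0)=1/2$. Both firms charging $p$ is an equilibrium if
$$
H(u)\le\frac{p}{2(p+u)}\ \text{ for }u\ge0,\qquad H(u)\ge1-\frac{p}{2(p-u)}\ \text{ for }0\le u<p, \tag{2}
$$
provided $p<2\bar x$ when there is an outside option. The first condition deters price increases, and the second deters price cuts. Because the bounds are continuous, ties at atoms do not matter. In this equilibrium, $\Pi=p$ and $V=\int_0^\infty H(u)\,du-p$.

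### 2.1 Discussion of the Model

Symmetry is assumed of the prior only. The signal may favor one firm, and the distribution of $x$ may have atoms and gaps. Price distributions may differ across firms and need not have finite means. The upper bounds below apply to every equilibrium, so no selection rule is needed.

The assumption on the outside option keeps the focus on competition between the firms. It still allows equilibria in which prices are sometimes so high that Buyer walks away.

## 3 Main Results

Section 3.1 explains the argument. Section 3.2 bounds Buyer's surplus at each level of profit, and Section 3.3 solves her design problem. Proofs are in the appendices.

### 3.1 Two Consequences of Optimal Pricing

The first consequence is that no hedge is profitable. Let $Y$ be the most Buyer would pay for firm $i$'s product, given the rival's offer. Suppose the firm draws a price $z$ from $[r,P]$ with density proportional to $1/z$. Its revenue from this Buyer is
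$$
\frac{1}{\ln(P/r)}\int_r^P z\,\mathbf 1\{z<Y\}\,\frac{dz}{z}=\frac{(\min\{Y,P\}-r)^+}{\ln(P/r)}.
$$
Revenue is proportional to Buyer's capped gain from buying at price $r$. Expected revenue therefore depends only on the mean of that gain, whatever the signal and the rival's strategy. In equilibrium, this mean is at most $\pi_i\ln(P/r)$. The gain above the cap is limited by the prior.

The second consequence is that a randomizing firm is indifferent among its prices. At price $p_i$ it sells with probability $\pi_i/p_i$. Since Buyer takes at most one unit,
$$
\pi_1\mathbb E[1/p_1]+\pi_2\mathbb E[1/p_2]\le1. \tag{3}
$$
At a given profit, dispersion thus raises the average posted price. Dispersion also has a benefit, because a high rival price pushes more of Buyer's gain above the cap. Unimodality ensures that the cost is the larger effect.

### 3.2 The Surplus Frontier

For $p>0$ and $t\ge0$, define
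$$
J(p,t):=\frac p2\ln\Big(1+\frac tp\Big)+C(t)-p,\qquad \bar V(p):=\min_{t\ge0}J(p,t).
$$
The minimum exists because $J(p,\cdot)$ is continuous and tends to infinity. Let $\bar p:=2\delta/(1-\ln2)$, the highest pure-strategy profit identified by Armstrong and Zhou.

**Theorem 1 (Surplus frontier).**

*(i) For every signal and every equilibrium, either $\Pi=V=0$, or $\Pi>0$ and $V\le\bar V(\Pi)$.*

*(ii) If $V=\bar V(\Pi)$ and $J(\Pi,\cdot)$ has a positive minimizer, then both firms charge $\Pi$ with probability one and share the market equally.*

*(iii) For every $p\in(0,\bar p]$, some signal with symmetric $x$ has an equilibrium in which both firms charge $p$ and $V=\bar V(p)$. For $p\in[4\delta,\bar p]$, this surplus is $\delta-p$.*

The three terms of $J$ are the gain below the cap, the gain above it, and the payment to the firms. Since $J(p,0)=\delta-p$, part (ii) applies in particular whenever the frontier lies strictly below the efficiency bound (1).

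**Corollary 1.** *For every signal and equilibrium, some signal has a symmetric pure-strategy equilibrium with weakly higher Buyer surplus and weakly higher total surplus.*

To see this, apply part (iii) with $p=\min\{\Pi,\bar p\}$, using (1) if $\Pi>\bar p$. If $\Pi=0$, use no information and zero prices. Hence a designer who weights Buyer at least as heavily as the firms loses nothing by considering only pure strategies.

#### 3.2.1 Two Counterexamples

**The role of the objective.** The firms can gain from randomization even when the prior is unimodal. Proposition 1 in Appendix B gives a three-valued signal and an equilibrium with bounded prices in which $\Pi>\bar p$. Boundedness matters here: with unbounded prices and no outside option, even identical products can yield any profit (Baye and Morgan, 1999).

**The role of unimodality.** Buyer can gain from randomization when the prior has two sharp peaks. Occasional small discounts by the rival make it less attractive to target the most loyal buyers, so the signal can create more of them. Proposition 2 in Appendix B shows that this can beat every pure-strategy equilibrium under every signal.

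### 3.3 Buyer-Optimal Information

Let $\gamma\approx0.0525$ be the solution in $(0,1)$ of $\gamma-\ln\gamma=3$.

**Theorem 2 (Buyer-optimal information).** *The function $\bar V$ has a unique maximizer $p^*$, which lies in $(0,\delta)$. Buyer's highest surplus across all signals and all equilibria is $\bar V(p^*)>0$. In every equilibrium that attains it, both firms charge $p^*$ with probability one and share the market equally.*

*If the prior density is log-concave and $t^*:=F^{-1}(1-\gamma/2)$, then*
$$
p^*=\frac{\gamma t^*}{1-\gamma},\qquad \bar V(p^*)=\int_{t^*}^\infty u\,dF(u).
$$

The solution of Armstrong and Zhou is therefore optimal without any restriction on signals or pricing strategies. In the Hotelling case, where $F$ is uniform on $[-1,1]$, the price is $\gamma$ and the surplus is $\gamma(2-\gamma)/4\approx0.0255$.

## 4 Conclusion

With a symmetric, unimodal prior, the information that is best for the buyer always leads to equal and deterministic prices. The reason is that each firm could hedge against the shape of its demand, and this option limits what any signal can deliver. The firms' problem behaves differently, since random prices can raise their profit above the pure-strategy maximum. My example of this uses a prior that is not log-concave. Whether bounded random prices can benefit the firms under a log-concave prior is not settled here.

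## Appendix A Proofs

### A.1 Three Preliminary Results

**Lemma 1.** *In any equilibrium, either $\Pi=V=0$ or both profits are positive. In the latter case, almost surely $p_i\ge\pi_i$ and firm $i$ sells with conditional probability $\pi_i/p_i$. In particular, (3) holds.*

*Proof.* Suppose $\pi_2=0$. Firm 2 then sells nothing at any positive price, so $\Pr(p_1-x>z)=0$ for all small $z>0$. Thus $x\ge p_1\ge0$ almost surely. Since $\mathbb Ex=0$, we get $x=p_1=0$, and hence $\Pi=V=0$. The case $\pi_1=0$ is symmetric. The remaining claims hold because almost every price that firm $i$ charges earns $\pi_i$. ∎

**Lemma 2 (Hedging bound).** *Suppose both profits are positive, and fix a finite $P\in(0,\bar x]$. Let $r_i:=\min\{p_i,P\}$ and*
$$
R:=P\sum_{i=1}^2\pi_i\,\mathbb E\Big[\frac1{r_i}-\frac1{p_i}\Big]\ge0.
$$
*Then, for $\{i,j\}=\{1,2\}$,*
$$
V+R\le\pi_i\,\mathbb E\ln\frac P{r_i}+\mathbb E\big[C(P-r_j)-r_j\big].
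$$

*Proof.* Let Buyer keep her equilibrium choice but pay the capped price. By Lemma 1, she saves $\sum_i\mathbb E[(p_i-r_i)\pi_i/p_i]=R$. Her payoff is then at most $\max\{w_1-r_1,w_2-r_2\}$. This is also true when she takes an outside option, because in that case $w_i\ge P$. With $Y:=w_i-w_j+r_j$, it follows that
$$
V+R\le\mathbb E(Y-r_i)^+-\mathbb Er_j.
$$

If firm $i$ charges $z\le P$ and $Y>z$, Buyer strictly prefers its offer to every alternative, since $p_j\ge r_j$. Hence $\Pr(Y>z)\le\pi_i/z$. For each $r\in(0,P]$,
$$
\mathbb E(Y-r)^+=\int_r^P\Pr(Y>z)\,dz+\mathbb E(Y-P)^+\le\pi_i\ln\frac Pr+\mathbb E\,C(P-r_j).
$$
The last step uses feasibility, the symmetry of $F$, and the independence of $r_j$ and the signal. Since $r_i$ is independent of $Y$, we may set $r=r_i$ and take expectations. ∎

**Lemma 3.** *Let $t>0$ and $P=1+t$, and suppose $1-F(t)=1/(2P)$. Set $\eta:=1-1/(2P)$. Then $P\le\bar x$, and for $r\in(0,P]$,*
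$$
C(P-r)-r\le C(t)-1+\eta\Big(\frac1r-1\Big)-\frac{(1-r)^2}{4r}.
$$

*Proof.* By unimodality, $1-F$ is convex on $[0,\infty)$. It meets the line $L(u)=(P-u)/(2P)$ at $0$ and at $t$. It therefore lies weakly below $L$ on $[0,t]$ and weakly above $L$ on $[t,\infty)$. In particular, it is positive on $[0,P)$, so $P\le\bar x$. Whichever side of $t$ the point $P-r$ lies on,
$$
C(P-r)-C(t)\le\int_{P-r}^tL(u)\,du=\frac{r^2-1}{4P}.
$$
Finally,
$$
\eta\Big(\frac1r-1\Big)-\Big(1-r+\frac{r^2-1}{4P}\Big)=\frac{(1-r)^2}{r}\Big(1-\frac{r+2}{4P}\Big)\ge\frac{(1-r)^2}{4r},
$$
because $r+2\le3P$. ∎

### A.2 Proof of Theorem 1

#### Parts (i) and (ii)

By Lemma 1, assume both profits are positive. Rescale values and prices so that $\Pi=1$, and label the firms so that $a:=\pi_1-1/2\ge0$. If zero is the only minimizer of $J(1,\cdot)$, part (i) is (1) and part (ii) is vacuous.

Otherwise, take a minimizer $t>0$ and let $P=1+t$. The first-order condition is $1-F(t)=1/(2P)$, so Lemmas 2 and 3 apply. Define
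$$
y_i:=\mathbb E[1/r_i]-1,\qquad K:=\pi_1y_1+\pi_2y_2.
$$
From (3), $r_i\le P$, and $P>1$,
$$
R\ge P\max\{K,0\},\qquad -y_i\le1-\frac1P\le\ln P,\qquad \frac12\le\eta\le\frac P2. \tag{4}
$$
Since $\bar V(1)=\frac12\ln P+C(t)-1$, the two lemmas give
$$
V-\bar V(1)\le B_i-\varepsilon_i\qquad(i=1,2), \tag{5}
$$
where
$$
B_i:=\Big(\pi_i-\frac12\Big)\ln P+\pi_iy_i+\eta y_j-R,
$$
$$
\varepsilon_i:=\pi_i\,\mathbb E\Big[\frac1{r_i}-1+\ln r_i\Big]+\mathbb E\frac{(1-r_j)^2}{4r_j}.
$$
Each $\varepsilon_i$ is nonnegative and vanishes only if $r_1=r_2=1$ almost surely. I now use (4) to show that $\min\{B_1,B_2\}\le0$.

*Case 1: $y_1\le0$.* Since $R\ge K$ and $\eta-\pi_1\ge-a$,
$$
B_2=-a\ln P+(K-R)+(\eta-\pi_1)y_1\le-a(\ln P+y_1)\le0.
$$

*Case 2: $y_1>0$ and $y_2\ge0$.* Since $\eta\le P/2\le P\pi_1$,
$$
B_2\le\pi_2y_2+\eta y_1-R\le PK-R\le0.
$$

*Case 3: $y_1>0>y_2$.* Here $y_1+y_2=2K-2a(y_1-y_2)\le2K$. Since $0<1+2\eta\le2P$,
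$$
B_1+B_2=K+\eta(y_1+y_2)-2R\le(1+2\eta)K-2R\le0.
$$

Together with (5), this proves part (i).

If $V=\bar V(1)$, then $\varepsilon_i=0$ for an index with $B_i\le0$. Because $P>1$, both prices equal one almost surely. Then $y_1=y_2=R=0$, and (5) gives $0\le B_2=-a\ln P$. Hence $a=0$, so the market shares are equal. This proves part (ii).

#### Part (iii)

Convexity of $1-F$ gives $\delta\le\bar x/4$. Thus $\bar p<2\bar x$, and it suffices to find a feasible symmetric distribution that satisfies (2) and has the required surplus.

Suppose first that $4\delta\le p\le\bar p$. For $\lambda\in[0,1]$ and $0\le u<p$, let
$$
H_\lambda(u):=\Big[(1-\lambda)\Big(\frac12-\frac u{2p}\Big)+\lambda\Big(1-\frac p{2(p-u)}\Big)\Big]^+,
$$
and let $H_\lambda(u)=0$ for $u\ge p$. These tails satisfy (2), because
$$
1-\frac p{2(p-u)}\le\frac12-\frac u{2p}\le\frac p{2(p+u)}\qquad(0\le u<p). \tag{6}
$$
The integral of $H_\lambda$ moves continuously from $p/4\ge\delta$ at $\lambda=0$ to $p(1-\ln2)/2\le\delta$ at $\lambda=1$. Choose $\lambda$ so that it equals $\delta$.

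The function $H_\lambda-(1-F)$ vanishes at zero, is concave where $H_\lambda>0$, and is nonpositive afterward. It is therefore first nonnegative and then nonpositive. Its integral is zero, so $\int_t^\infty H_\lambda\le C(t)$ for all $t\ge0$, and the distribution is feasible. Its surplus is $\delta-p=J(p,0)\ge\bar V(p)$, and part (i) gives equality.

Now suppose $p<4\delta$, and let $m:=\bar V(p)+p$. The preceding step shows that the uniform distribution on $[-4\delta,4\delta]$ is feasible. Hence so is the uniform distribution on $[-p,p]$, which supports the price $p$ by (6). Part (i) then gives $m\ge p/4$.

Define $b$ by $(p/2)\ln(1+b/p)=m$, so that $b\ge(\sqrt e-1)p>p/2$. Let $H(u)=p/(2(p+u))$ for $0\le u<b$, and $H(u)=0$ for $u\ge b$. This tail satisfies (2), by (6) and because the lower bound in (2) is nonpositive for $u\ge p/2$. For $0\le t\le b$, the definition of $\bar V$ gives
$$
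\int_t^\infty H(u)\,du=m-\frac p2\ln\Big(1+\frac tp\Big)\le C(t).
$$
The distribution is therefore feasible, and its surplus is $m-p=\bar V(p)$. ∎

### A.3 Proof of Theorem 2

The function $J(\cdot,t)$ is concave, strictly so if $t>0$, and
$$
\partial_pJ(p,t)=\frac12\Big[\ln\Big(1+\frac tp\Big)-\frac t{p+t}\Big]-1. \tag{7}
$$
Hence $\bar V$ is concave and continuous. It tends to zero as $p\downarrow0$, because $-p\le\bar V(p)\le J(p,t)$ for every $t$ and $C(t)\to0$. Since $C(t)\ge\delta/2$ for $t\le\delta$,
$$
\min\Big\{\frac\delta2,\ \frac p2\ln\Big(1+\frac\delta p\Big)\Big\}-p\le\bar V(p)\le\delta-p.
$$
The left side is positive for small $p$. Thus $\bar V$ has a positive maximum, and every maximizer $p^*$ lies in $(0,\delta)$.

I claim that $J(p^*,\cdot)$ has a positive minimizer. Take $p_n\uparrow p^*$ and minimizers $t_n$ of $J(p_n,\cdot)$. The $t_n$ are bounded, because $J(p_n,t_n)\le\delta-p_n$. Moreover,
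$$
J(p^*,t_n)\ge\bar V(p^*)\ge\bar V(p_n)=J(p_n,t_n).
$$
Concavity gives $\partial_pJ(p_n,t_n)\ge0$, so $t_n\ge(e^2-1)p_n$ by (7). Any limit point of $(t_n)$ is the required minimizer.

If $\bar V$ had two maximizers, their midpoint would also be one, with some positive minimizer $t$. Strict concavity of $J(\cdot,t)$ would make $\bar V$ strictly higher at the midpoint, a contradiction. Theorem 1 now gives the first paragraph of the statement.

By (7), for $t>0$,
$$
\max_{p>0}\Big\{\frac p2\ln\Big(1+\frac tp\Big)-p\Big\}=\frac{\gamma t}2,\quad\text{attained at }p=\frac{\gamma t}{1-\gamma}. \tag{8}
$$
Let $\hat p:=\gamma t^*/(1-\gamma)$. A log-concave density has a log-concave tail (Prékopa, 1973), so $t\mapsto2(1-F(t))(\hat p+t)/\hat p$ is log-concave. This function equals one at $0$ and $t^*$. It is therefore at least one between these points and at most one beyond $t^*$, which means that $t^*$ minimizes $J(\hat p,\cdot)$.

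By (8), $(\hat p,t^*)$ is a saddle point of $J$. Hence $p^*=\hat p$ and $\bar V(p^*)=C(t^*)+\gamma t^*/2=\int_{t^*}^\infty u\,dF(u)$. ∎

## Appendix B Two Counterexamples: Formal Statements

Throughout this appendix, Buyer has no outside option.

### B.1 Pure-Strategy Benchmarks

**Lemma 4.** *For any symmetric prior, unimodal or not, every pure-strategy equilibrium under every signal satisfies $\Pi\le\bar p$ and $V\le\gamma\bar x/2$.*

*Proof.* Lemma 1 does not use unimodality, so assume both profits are positive. Let $q_i=\pi_i/p_i$ and $\Delta=p_1-p_2$. For small $|h|$, the deviations to $p_1+h$ and $p_2-h$ give
$$
\Pr(x\ne\Delta+h)\le\frac{\pi_1}{p_1+h}+\frac{\pi_2}{p_2-h}.
$$
The left side equals one for all but countably many $h$, and the right side equals one at $h=0$. The right side therefore has zero derivative there, so $q_1/p_1=q_2/p_2$.

Let $Y_i=w_i-w_j+p_j$, so that $\Pr(Y_i>z)\le\pi_i/z$. Then
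$$
\mathbb E(p_i-Y_i)^+\ge\int_{\pi_i}^{p_i}\Big(1-\frac{\pi_i}z\Big)dz=p_i-\pi_i+\pi_i\ln q_i.
$$
The two left sides sum to $\mathbb E|x-\Delta|$. Splitting this expectation according to Buyer's choice bounds it by $\mathbb E|x|-(q_1-q_2)\Delta=\mathbb E|x|+p_1+p_2-2\Pi$. Hence
$$
2\delta\ge\mathbb E|x|\ge\Pi+\sum_i\pi_i\ln q_i\ge\Pi\big(1+\ln(q_1^2+q_2^2)\big)\ge\Pi(1-\ln2).
$$
The third inequality is Jensen's, applied to $-\ln(1/q_i)$ with weights $\pi_i/\Pi=q_i^2/(q_1^2+q_2^2)$.

For the second bound, let $\bar x<\infty$ and $p_2\le p_1$, so that $q_2\le1/2$. Then
$$
V=\mathbb E(Y_2-p_2)^+-p_1\le\frac{p_2}2\ln\frac{\bar x+p_1}{p_2}-p_1.
$$
The right side decreases in $p_1$ on $[p_2,\infty)$. Setting $p_1=p_2$ and using (8) completes the proof. ∎

### B.2 Random Prices Can Benefit the Firms

**Proposition 1.** *There are a symmetric unimodal prior, a signal, and an equilibrium with bounded prices such that $\Pi>\bar p$.*

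*Proof.* Let $x$ equal $1$ and $-1$ with probability $m_1=196/473$ each, and $0$ with probability $m_0=81/473$. Set $\pi=15979/11825$ and $\ell=9/5$. For $p>0$, define
$$
A(p)=1-\frac\pi p,\qquad B(p)=A(p+1)-m_1,
$$
$$
S=\frac{m_1B-m_0A}{m_1^2-m_0^2},\qquad T=\frac{m_1A-m_0B}{m_1^2-m_0^2}.
$$
These functions satisfy
$$
m_0S+m_1T=A,\qquad m_1S+m_0T=B. \tag{9}
$$
Substitution gives $S(\ell)=0$. Since $m_1/m_0=((\ell+1)/\ell)^2$, the function $S$ decreases below $\ell$ and increases above it, so $S\ge0$. The function $T$ is increasing. The equation $T(c)=1$ reads
$$
\frac{196}c-\frac{81}{c+1}=\frac{960400}{15979}\approx60.10,
$$
so its solution lies in $(2,7/3)$. In particular, $\ell<c<\pi+1<\ell+1$.

Let both firms use the price CDF
$$
Q(p)=\begin{cases}S(p),&\ell\le p\le c,\\ (A(p)-m_1)/m_0,&c\le p\le\ell+1,\\ T(p-1),&\ell+1\le p\le c+1.\end{cases}
$$
By (9), $Q$ is continuous, and it increases from zero to one. A firm charging $p$ fails to sell with probability
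$$
N(p)=m_1Q(p-1)+m_0Q(p)+m_1Q(p+1).
$$

- On $[\ell,c+1]$, the definition of $Q$ and (9) give $N=A$. Profit equals $\pi$.
- On $[\pi,\ell]$, we have $p+1\in[c,\ell+1]$. Hence $N=m_1B/m_0\ge A$, because $S\ge0$. Prices below $\pi$ also earn at most $\pi$.
- For $p=z+1\ge c+1$, profit is $m_1(z+1)(1-Q(z))$. On $[c,\ell+1]$, this is a positive multiple of $\pi+\pi/z-m_1(z+1)$, which decreases. For $z=y+1$ with $y\in[\ell,c]$, it is a positive multiple of
$$
\pi m_1\Big(1+\frac2y\Big)-\pi m_0\Big(1+\frac1{y+1}\Big)-m_1^2(y+2),
$$
which also decreases. Higher prices earn nothing.

Thus $Q$ is an equilibrium, and
$$
\frac{\Pi}{2m_1}=\frac{15979}{4900}>3.26>\frac1{1-\ln2}.
$$

Let the prior be an equal mixture of the uniform distributions on $[-8m_1,8m_1]$ and $[-\epsilon,\epsilon]$. It is symmetric and unimodal. For $t\in[0,1]$, we have $C(t)\ge m_1-t/4\ge m_1(1-t)$, so the distribution of $x$ is feasible. Since $\delta=m_1+\epsilon/8$, we get $\Pi>\bar p$ for small $\epsilon$. ∎

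### B.3 Without Unimodality, Random Prices Can Benefit Buyer

**Proposition 2.** *There is a symmetric prior with a smooth density under which some signal and mixed equilibrium give Buyer strictly more than every pure-strategy equilibrium under every signal.*

*Proof.* Let $b=(1-\gamma)/\gamma$. Let $v_1-v_2$ equal $\pm b$ with equal probabilities, plus independent noise with a smooth even density supported on $[-\epsilon,\epsilon]$. Every symmetric distribution on $[-b,b]$ is feasible. By Lemma 4, pure strategies yield at most $\gamma(b+\epsilon)/2$. It suffices to construct such a distribution and an equilibrium with $V>\gamma b/2$, and then take $\epsilon$ small.

*Construction.* Fix a small $d>0$. Each firm charges $1-d$ with probability $\theta:=\gamma d$, and $1$ otherwise. Set
$$
k=\frac d{2(1-d+\theta d)},\qquad\pi=\frac12-\theta k,
$$
so that $\pi/(1-d)=1/2+(1-\theta)k$. Define $g_0$ and $g_1$ by
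$$
(1-\theta)g_0+\theta g_1=\pi,\qquad\theta g_0+(1-\theta)g_1=\frac\pi{(1-d)^2}.
$$
Then
$$
k=\frac{d+d^2}2+O(d^3),\quad 2\pi=1-\theta d+O(d^3),\quad g_0=\frac12+O(d^2),\quad g_1=\frac12+d+O(d^2).
$$
The two lines in $M(u):=\max\{g_0u,\ k+g_1(u-d)\}$ cross at $u_1=d/2+O(d^2)$. Define
$$
H_0(u):=\frac{\pi(1-\theta d^2)}{1+u-\theta d}=\frac1{2(1+u)}-\frac{\theta d\,u}{2(1+u)^2}+O(d^3), \tag{10}
$$
where the error is uniform on $[0,b]$. Let $x$ be symmetric with tail
$$
H(u)=\begin{cases}1/2-M(u),&0\le u\le2d,\\ \min\{H(2d),H_0(u)\},&2d<u<b-2d,\\ \pi/(1+\min\{u,b-d\}),&b-2d\le u<b,\\ 0,&u\ge b.\end{cases}
$$

For $d\le\gamma$, we have $H_0(u)\ge\pi/(1+u)$ on $[0,b]$, so $H$ is nonincreasing for small $d$. Also, $H\le H_0$ on $[d,b-d]$. On $[d,2d]$, this follows by comparing $H(u)\le1/2-u/2+O(d^3)$ with $H_0(u)=1/2-u/2+u^2/2+O(d^3)$. Finally, $|H_0'|<g_1$ beyond $2d$, so $1/2-H\le M$ on $[0,1]$.

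*Equilibrium.* Apart from ties, demand at price $1+u$ is $D(u)=(1-\theta)H(u)+\theta H(u+d)$. There are no ties at the two equilibrium prices, and $D(0)=\pi$ and $D(-d)=\pi/(1-d)$. It remains to show that $D(u)\le\pi/(1+u)$ for $u>-1$. Continuity of this bound then covers ties.

- For $u\in[-u_1,d]$, we have $H(u)\le1/2-g_0u$ and $H(u+d)\le1/2-k-g_1u$. Hence $D$ lies weakly below the tangent at $0$ to the convex function $\pi/(1+u)$.
- For $u\in[-d-u_1,-u_1]$, we have $H(u)=1/2+k-g_1(u+d)$ and $H(u+d)\le1/2-g_0(u+d)$. Hence $D$ lies weakly below the tangent at $-d$.
- For $u=-d-z>-1$ with $z>u_1$, the bounds $1/2-H\le M$ and $M(z)\le g_1z$ give
$$
D(u)\le\frac\pi{1-d}+\frac{\pi z}{(1-d)^2}+\theta(g_1-g_0)z.
$$
The function $\pi/(1+u)$ exceeds the first two terms by at least $\pi z^2$. This suffices, because $\theta(g_1-g_0)=O(d^2)<\pi u_1$.
- For $u\in[d,b-2d)$, use $H\le H_0$. With $y=1+u$ and $y'=y+(1-2\theta)d$,
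$$
D(u)\le\frac{\pi(1-\theta d^2)\,y'}{yy'-\theta(1-\theta)d^2}\le\frac\pi y,
$$
since $yy'\ge1$.
- For $u\in[b-2d,b-d)$, we have $D(u)\le H(u)=\pi/(1+u)$. For $u\in[b-d,b)$, we have $D(u)=(1-\theta)\pi/(1+b-d)=\pi/(1+b)$. For $u\ge b$, $D(u)=0$.

*Surplus.* Buyer chooses against the sign of $x$ only if the prices differ and $|x|\le d$. This event has probability $O(d^2)$, so $V=\int_0^bH-2\pi+O(d^3)$. By (10) and $\gamma-\ln\gamma=3$,
$$
\int_0^bH_0=-\frac12\ln\gamma-\frac{\theta d}2(\gamma-\ln\gamma-1)+O(d^3)=\frac{3-\gamma}2-\theta d+O(d^3).
$$
On $[0,b-d]$, the functions $H$ and $H_0$ differ by $O(d^2)$, and only on a set of length $O(d)$. On the remaining interval,
$$
\int_{b-d}^b(H-H_0)=\int_{b-d}^b\Big(\frac\pi{1+b-d}-\frac\pi{1+u}\Big)du+O(d^3)=\frac{\gamma^2d^2}4+O(d^3).
$$
Therefore
$$
V=\frac{1-\gamma}2+\frac{\gamma^2d^2}4+O(d^3).
$$
Since $(1-\gamma)/2=\gamma b/2$, this exceeds $\gamma b/2$ for small $d$. ∎
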